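\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{que}[lem]{Question}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{main}{Theorem}
\def\Z{\mathbb Z}
\def\cpb{\overline{{\mathbb C}P^2}}
\begin{document}
\title{Torus twists, ${\mathbb Z}^2$-corks and log transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a contractible 4-manifold with a torus in its boundary such that no nontrivial Dehn twist along the torus extends to the inside.
Thus the full twist group of a single torus can define a $\Z^2$-cork.
Further, we show that a link of tori in a simply connected 4-manifold lies, after blow-ups, in the boundary of an acyclic submanifold with simply connected complement if and only if its group is freely generated by meridians.
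All multiplicity one log transforms along such a link are then twists of one acyclic manifold.
We construct a torus for which they are pairwise non-diffeomorphic.
\end{abstract}

\section{Introduction}
\subsection{Twists along tori.}
All manifolds are smooth and oriented.
For a compact codimension 0 submanifold $C$ of a 4-manifold $X$ and a diffeomorphism $f$ of $\partial C$, let $X(C,f)$ be the result of cutting out $C$ and gluing it back by $f$.
If $C$ is contractible and a group $G$ acts on $\partial C$ so that no nontrivial element extends to a diffeomorphism of $C$, then $(C,G)$ is a {\it $G$-cork}.
An embedding $C\subset X$ is {\it $G$-effective} if the manifolds $X(C,g)$, $g\in G$, are pairwise non-diffeomorphic \cite{AKMR}.

Let $T={\mathbb R}^2/\Z^2$ be a torus in $\partial C$ with a collar $T\times[0,1]$.
Fix a function $\rho$ on $[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.
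The {\it torus twist} along $\alpha\in H_1(T)=\Z^2$ is
$$f_\alpha(x,t)=(x+\rho(t)\alpha,\,t),$$
extended by the identity.
This defines an action of $H_1(T)$ on $\partial C$.
In the same way a link $L$ of $n$ disjoint tori gives an action of $H_1(L)=\Z^{2n}$.

\subsection{Gompf's corks.}
Any two homeomorphic closed simply connected 4-manifolds differ by a cork twist \cite{CFHS,Mat}, and one cork suffices for any finite list \cite{MS}.
The corresponding statement for infinite lists is false \cite{T2}.
The first infinite families coming from one cork were found by Gompf.
Let $E_\kappa$ denote the exterior of a knot or link $\kappa\subset S^3$.
For a knot $\kappa$, let $C(\kappa,d)$ be $E_\kappa\times I$ with a $d$-framed 2-handle attached along a meridian in $E_\kappa\times\{1\}$.
Its boundary contains the torus $\partial E_\kappa\times\{1/2\}$, with meridian $\mu$ and longitude $\lambda$.

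\begin{fact}[\cite{G1,G2}]
If $\kappa$ is the figure-eight knot, then no nonzero power of $f_\lambda$ extends over $C(\kappa,-1)$.
For every knot $\kappa$, the twist $f_\mu$ extends over $C(\kappa,\pm1)$.
\end{fact}

Gompf asked in \cite{G1} whether the remaining twists along this torus can ever enlarge the $\Z$-cork to a $\Z^2$-cork.
Tange \cite{T1} constructed $\Z^n$-corks from $n$ different tori, with one direction on each, and pointed out that this leaves the question open.
Masuda \cite{Mas} obtained infinite non-abelian groups by also permuting copies of a cork.
For other work on these manifolds see \cite{RR,Te}.

\subsection{Results.}
Theorem~\ref{Z2} gives a $\Z^2$-cork from a single torus.
Theorem~\ref{char} describes which log transforms are torus twists of an acyclic manifold.
Theorem~\ref{eff} gives one closed 4-manifold in which all the twists along one torus are distinguished.

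\subsection{A $\Z^2$-cork from one torus.}
We first observe that the Seiberg--Witten invariants cannot detect a second direction on Gompf's manifolds, whatever the framing.

\begin{prop}
\label{nogo}
Let $C=C(\kappa,d)$ be embedded in a closed simply connected 4-manifold $X$ with $b^+(X)>1$.
Then the Seiberg--Witten invariant of $X(C,f_{p\lambda+q\mu})$ is independent of $q$.
\end{prop}

The reason is that $E_\kappa$ has the Dehn filling $S^3$.
We therefore keep the shape of Gompf's construction and change the 3-manifold.
Let $J$ be the connected sum of two figure-eight knots, and let $c\subset E_J$ be a meridian.
Tie a local copy of $J$ in $c$, and let $N$ be the result of $(-2)$-surgery on $E_J$ along $c\#J$.
Let $g\subset N$ be a meridian of the surgery curve.
Define
\begin{equation}
\label{defC}
C=(N\times I)\cup(\text{a $(-1)$-framed 2-handle along }g\times\{1\}),
\end{equation}
and put $T=\partial N\times\{1/2\}\subset\partial C$.

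\begin{main}
\label{Z2}
The manifold $C$ is contractible, $T$ is incompressible in $\partial C$, and $(C,H_1(T))$ is a $\Z^2$-cork.
More precisely, there are a 4-manifold $X_0$ homeomorphic to $E(2)$ and embeddings of $C$ in $X_0$ and in $X_0\#\cpb$ with the following property.
For every nonzero $\alpha\in H_1(T)$, twisting one of the two embeddings by the powers of $f_\alpha$ gives infinitely many diffeomorphism types.
\end{main}

Both embeddings send $T$ to the same torus, but with different markings, so they detect different directions.

\subsection{Log transforms as twists.}
Let $X$ be closed and simply connected, and let $T\subset X$ be a null-homologous torus with meridian $m$.
Each $\alpha\in H_1(T)$ has a unique lift $\bar\alpha\in H_1(\partial\nu T)$ that is null-homologous in $X-T$.
We write $X[T,\alpha]$ for the log transform in which the new $\partial D^2$ is $m+\bar\alpha$.
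For a link $L$ we define $X[L,\alpha]$ by doing this on each component.

A torus twist is such a log transform (Lemma~\ref{twistlog}), and Tange \cite{T1} showed that the twisted doubles of Gompf's corks are also log transforms of $S^4$.
On the other hand, surgery on a null-homologous torus is a basic source of infinite exotic families \cite{FPS}.
It is natural to ask which of these families come from the boundary of one submanifold.
We answer this for acyclic submanifolds, up to blow-ups.

\begin{main}
\label{char}
Let $L$ be a link of $n$ tori in a closed simply connected 4-manifold $X$.
The following are equivalent.
\begin{enumerate}
\item[(a)] $\pi_1(X-L)$ is freely generated by $n$ meridians, one for each component.
\item[(b)] For some $k\ge0$ there is a compact acyclic 4-manifold $C\subset X'=X\#k\cpb$ with $L\subset\partial C$ and $\pi_1(X'-C)=1$.
\end{enumerate}
In this case $X'(C,f_\alpha)\cong X[L,\alpha]\#k\cpb$ for all $\alpha\in H_1(L)$.
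\end{main}

Here acyclic means having the integral homology of a point, and the blow-ups are made away from $L$.
They all have the same sign, so Seiberg--Witten invariants survive them.
For a single torus, (a) says that $\pi_1(X-T)\cong\Z$.

\begin{main}
\label{eff}
There are a 4-manifold $X$ homeomorphic to $E(4)$ and a torus $T\subset X$ with $\pi_1(X-T)\cong\Z$ such that, for each $k\ge0$, the manifolds
$$X[T,\alpha]\#k\cpb\qquad(\alpha\in H_1(T))$$
are homeomorphic and pairwise non-diffeomorphic.
Hence there is an acyclic 4-manifold with a $\Z^2$-effective embedding in a closed simply connected 4-manifold, where $\Z^2$ is the twist group of one torus.
\end{main}

Surgery invariants were used to distinguish null-homologous tori in \cite{HS}.
Here they also exclude symmetries.

\begin{cor}
\label{rigid}
Every diffeomorphism of the pair $(X,T)$ in Theorem~\ref{eff} induces the identity on $H_1(T)$.
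\end{cor}

These results have three limitations.
Theorem~\ref{Z2} does not decide Gompf's question for the manifolds $C(\kappa,d)$ themselves.
It uses two embeddings, and we do not have a single effective one in a closed manifold.
The submanifolds in Theorems~\ref{char} and \ref{eff} are not shown to be contractible.

\begin{que}
Does the cork of Theorem~\ref{Z2} have a $\Z^2$-effective embedding in a closed simply connected 4-manifold?
\end{que}

\begin{que}
Can $C$ in Theorem~\ref{char} always be taken contractible? Are the blow-ups ever necessary?
\end{que}

\section{Log transforms and Seiberg--Witten invariants}
\subsection{Torus twists.}
The next lemma is standard; compare \cite{G1}.

\begin{lem}
\label{twistlog}
Let $C\subset X$ be acyclic and let $L\subset\partial C$ be a link of tori.
With suitable orientations of the meridians, $X(C,f_\alpha)\cong X[L,\alpha]$.
\end{lem}

\begin{proof}
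Take a neighborhood $T\times I\times I\subset C$ of a component $T$, with one face equal to the collar of $T$ in $\partial C$.
Regluing $C$ amounts to regluing this neighborhood by $f_\alpha$ on that face and by the identity on the other three.
This adds to the meridian a push-off of $\alpha$ along $\partial C$.
The push-off bounds in $C-L$ since $H_1(C)=0$, so it is $\bar\alpha$.
\end{proof}

\subsection{Gluing formulas.}
Let $Z$ be closed with $H_1(Z)=0$ and $b^+(Z)>1$.
We write $SW_Z\in\Z[H_2(Z)]$ for the sum of the terms $SW({\mathfrak s})\,PD(c_1({\mathfrak s}))$ over spin$^c$ structures whose moduli spaces have dimension zero.
It is a diffeomorphism invariant up to sign.
If $\partial V=T^3$ and $\gamma\in H_1(\partial V)$ is primitive, let $V_\gamma=V\cup(T^2\times D^2)$ be the filling with $\partial D^2=\gamma$.

\begin{fact}[\cite{MMS}]
\label{mms}
Suppose that $b^+(V)>1$, and let ${\mathfrak s}$ be a spin$^c$ structure on $V$ with $c_1({\mathfrak s})|_{\partial V}=0$.
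Let $S(\gamma,{\mathfrak s})$ be the sum of the Seiberg--Witten invariants of $V_\gamma$ over all extensions of ${\mathfrak s}$.
For suitable homology orientations, $\gamma\mapsto S(\gamma,{\mathfrak s})$ is the restriction of a homomorphism $H_1(\partial V)\to\Z$.
\end{fact}

\begin{fact}[\cite{Ta,MT,FS2}]
\label{product}
Cut $Z$ along disjoint separating 3-tori, each containing a 2-torus of infinite order in $H_2(Z)$.
Then $Z$ has simple type, and $SW_Z$ is, up to sign, the product of the images of the relative invariants of the pieces.
The exterior of a regular fiber of class $t$ in $E(2)$ contributes $t-t^{-1}$.
For a two-component link ${\mathcal L}$ with meridians $\mu_i$, the piece $S^1\times E_{\mathcal L}$ contributes the symmetrized Alexander polynomial $\Delta_{\mathcal L}(u_1^2,u_2^2)$, where $u_i=[S^1\times\mu_i]$.
For knot surgery on a fiber, $SW_{E(2)_K}=\Delta_K(t^2)$.
\end{fact}

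\begin{fact}[\cite{FS1}]
\label{sphere}
Blowing up a manifold of simple type multiplies $SW$ by $e+e^{-1}$, where $e$ is the exceptional class.
If a closed 4-manifold with $b^+>1$ contains an embedded sphere of square zero whose homology class has infinite order, then all its Seiberg--Witten invariants vanish.
\end{fact}

Now let $X$ be closed and simply connected with $b^+(X)>1$.
Let $T\subset X$ be a null-homologous torus with exterior $V$.
The class $m+\bar\alpha$ generates $H_1(V)=\Z$.
Hence $H_1(X[T,\alpha])=0$, and the core torus of the filling is null-homologous.
It follows that $H_2(X[T,\alpha])$ is identified with
$$H=H_2(V)/\operatorname{im}H_2(\partial V)$$
for every $\alpha$, compatibly with intersection forms.
Also, each ${\mathfrak s}$ as in Fact~\ref{mms} has exactly one extension to $X[T,\alpha]$.
Thus there is a homomorphism $v_T:H_1(T)\to\Z[H]$ such that
\begin{equation}
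\label{affine}
SW_{X[T,\alpha]}=SW_X+v_T(\alpha).
\end{equation}
For primitive $\alpha$, the coefficients of $v_T(\alpha)$ are sums of Seiberg--Witten invariants of $V_{\bar\alpha}$.

\begin{lem}
\label{vlem}
\begin{enumerate}
\item If $v_T(\alpha)\ne0$, then the manifolds $X[T,j\alpha]$, $j\in\Z$, have infinitely many diffeomorphism types.
\item If $T$ bounds a knot exterior $E_\kappa\subset X$ with meridian $\mu$, then $v_T(\mu)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{affine}), the largest absolute value of a coefficient of $SW_{X[T,j\alpha]}$ is unbounded in $j$.

(2) The lift $\bar\mu$ is the push-off of $\mu$ into $E_\kappa$.
In $V_{\bar\mu}$ the exterior $E_\kappa$ is therefore capped off by a solid torus to form a 3-sphere.
This sphere meets $m$ once, so $V_{\bar\mu}=Z'\#(S^1\times S^3)$ with $b^+(Z')>1$.
A spin$^c$ structure of formal dimension $0$ on $V_{\bar\mu}$ has formal dimension $-1$ on $Z'$.
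Its generic moduli space on $Z'$ is empty, and the usual neck-stretching argument shows that its invariant is zero.
\end{proof}

\subsection{Proof of Proposition~\ref{nogo}.}
The torus bounds $E_\kappa\times\{1/2\}\subset X$.
Apply Lemma~\ref{twistlog}, formula (\ref{affine}) and Lemma~\ref{vlem}(2).\qed

\section{The $\Z^2$-cork}
\subsection{Ambient surgery.}
Let $P\subset X$ be a compact 3-manifold, oriented as the boundary of its negative side.
Let $D$ be an embedded disk that meets $P$ only in $\partial D\subset\operatorname{int}P$ and leaves on the positive side.
A neighborhood of $D$ is a 2-handle attached to a collar $P\times[-1,0]$.
We call the framing of this handle the {\it framing} of $D$.

The upper boundary of the union is a new 3-manifold in $X$ with boundary $\partial P$.
We say it is obtained by {\it ambient surgery} along $D$.
Disks on the negative side are used in the same way.
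For them the surgery coefficient in $P$ is minus the framing of the handle.

\subsection{A torus bounding $E_J$.}
The following is a genus two version of the construction in \cite{G1}.

\begin{lem}
\label{base}
There are a 4-manifold $X_0$ homeomorphic to $E(2)$ and a submanifold $P\cong E_J$ of $X_0$ with the following properties.
\begin{enumerate}
\item The meridian $c\subset P$ bounds a $(-1)$-framed disk $D$ on the positive side.
\item The torus $T_0=\partial P$ has $v_{T_0}(\mu)=0$ and $v_{T_0}(\lambda)\ne0$, both in $X_0$ and in $X_0\#\cpb$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S^3=H_+\cup H_-$ be the genus two Heegaard splitting.
Take a standard symplectic basis of curves such that $a_1,a_2$ bound disjoint disks in $H_+$ and $b_1,b_2$ bound disjoint disks in $H_-$.
Remove from the Heegaard surface a small open disk missing these curves, and call the result $F$.

Choose knots $K_\pm\subset H_\pm$, each meeting the two disks on its side once, with linking number $2$.
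Join them by an oriented band that misses the four disks and crosses the Heegaard surface once, through the hole.
This gives a knot $K$ disjoint from $F$.
Put
$$X_0=E(2)_K=(E(2)-\nu(\text{fiber}))\cup(S^1\times E_K),\qquad T_0=S^1\times\partial F.$$

The elliptic fibration has monodromy $(ab)^{12}$.
We identify the two vanishing cycles with the meridian of $K$ and the $S^1$ factor.
The fiber exterior then contains twelve disjoint vanishing disks of each type, each with framing $-1$ relative to the fiber.

Fix distinct $\theta_+,\theta_-\in S^1$.
The four punctured Heegaard disks, placed at the levels $\theta_\pm$, are annuli from $\theta_+\times a_i$ and $\theta_-\times b_i$ to meridians of $K$.
Cap them with vanishing disks.
Next take an arc $\delta\subset H_+$ from a point of $F$ near $\partial F$ to $\partial E_K$, missing the four disks.
Cap $S^1\times\delta$ with a vanishing disk of the other type, and call the result $D$.
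These five disks are disjoint and meet $S^1\times F$ only in their boundaries.
Each has framing $-1$ relative to the product framing.

Let $P$ be the result of ambient surgery on $S^1\times F$ along the first four disks.
The disks for $a_i$ and $b_i$ lie on opposite sides, so the surgery coefficients are $-1$ and $+1$.
The product of $S^1$ with a punctured torus is the exterior of one Borromean ring after $0$-surgery on the other two, and $a_i,b_i$ are the meridians of those two.
After our surgeries their coefficients become $+1$ and $-1$, which gives the figure-eight knot exterior.
Since $F$ is a boundary sum of two punctured tori, $P\cong E_J$, with $\mu=S^1\times\text{pt}$ and $\lambda=\text{pt}\times\partial F$.
The disk $D$ proves (1).

We have $v_{T_0}(\mu)=0$ by Lemma~\ref{vlem}(2).
Moreover $X_0[T_0,\lambda]=E(2)_{K'}$, where $K'$ is obtained from $K$ by a full twist in the band.
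The Conway polynomials satisfy
$$\nabla_{K'}-\nabla_K=\pm z\nabla_{K_+\cup K_-}=\pm2z^2+\cdots.$$
Hence $\Delta_{K'}\ne\pm\Delta_K$, and (2) follows from Facts~\ref{product} and \ref{sphere}.
\end{proof}

The figure-eight knot is invertible and amphichiral.
So $J$ is amphichiral, and it is the sum of a knot and its concordance inverse.
By Zeeman \cite{Z}, $J$ is an equatorial cross-section of an unknotted 2-sphere in $S^4$.
In particular $J$ is slice.
We use Zeeman's theorem in the following form; invertible cobordisms play a similar role in \cite{AR}.

\begin{lem}
\label{zeeman}
Let $U$ be a solid torus, and let $\psi:\partial E_J\to\partial U$ be a diffeomorphism taking $\lambda$ to a meridian of $U$.
Then $\psi\times\{-1/2\}$ extends to a proper embedding $E_J\to U\times(-1,0)$.
\end{lem}

\begin{proof}
The exterior of the unknotted sphere is $S^1\times B^3=U\times[-1,0]$.
It contains $E_J$, and after an isotopy $\partial E_J=\partial U\times\{-1/2\}$.
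The curve $\lambda$ is null-homologous in $E_J$, so it is a meridian of $U$.
Any other $\psi$ differs from this identification by a diffeomorphism of $\partial U$ that extends over $U$.
\end{proof}

\subsection{The manifold $N$.}
Consider integer surgery on a solid torus along its core with $J$ tied in it.
The exterior of this curve is the union of $E_J$ and $S^1\times(\text{pair of pants})$, where the $S^1$ factor is the meridian.
An integer filling turns the second piece into $T^2\times I$.
So the surgery gives a copy $E_J'$ of $E_J$, whose meridian is the meridian of the solid torus.

Place $c$ in a collar of $\partial E_J$, parallel to $\mu$.
We obtain
\begin{equation}
\label{pieces}
N=E_J'\cup Q\cup E_J,\qquad Q=(T^2\times I)-\nu(c).
\end{equation}
The framed curve $g$ is a $0$-framed meridian of $E_J'$.

\begin{lem}
\label{contr}
The manifold $C$ in (\ref{defC}) is contractible.
\end{lem}

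\begin{proof}
Killing $g$ kills $\pi_1(E_J')$.
Hence $\pi_1(C)=\pi_1(E_J)/\langle\!\langle c\rangle\!\rangle=1$.
Also, $C$ has a 2-dimensional spine and $\chi(C)=\chi(N)+1=1$.
Thus $H_2(C)=0$.
\end{proof}

\subsection{Two embeddings.}

\begin{lem}
\label{emb1}
There is an embedding $C\subset X_0\#\cpb$ that takes $T$ to $T_0$, $\mu$ to $\mu$ and $\lambda$ to $\lambda$.
\end{lem}

\begin{proof}
Since $J$ is slice, $c\#J$ is concordant to $c$ in $\nu(c)\times I$.
Replace a collar of $\partial D$ by this concordance, and blow up an interior point of the resulting disk.
We obtain a $(-2)$-framed disk $D'$ bounded by $c\#J$.
Ambient surgery on $P$ along $D'$ gives a copy of $N$ with boundary $T_0$.

The exceptional sphere meets the 2-handle $\nu(D')$ in a cocore.
The rest of the sphere is a $(-1)$-framed disk on the positive side of $N$, bounded by $g$.
A neighborhood of the union of $N$ and this disk is $C$.
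\end{proof}

\begin{lem}
\label{emb2}
There is an embedding $C\subset X_0$ that takes $T$ to $T_0$ and takes $\lambda$ to $\pm\mu$.
\end{lem}

\begin{proof}
In (\ref{pieces}), replace the last piece $E_J$ by a solid torus $U$ in which $\lambda$ bounds a disk.
Call the result $N_0$.
The curve $c$ is isotopic to the core of the solid torus $(T^2\times I)\cup U$.
Hence $Q\cup U$ is a product $T^2\times I$, in which the meridian of $c$ is parallel to $\lambda$.
Thus $N_0$ is $E_J'$ together with a collar, and the curve $\lambda\subset\partial N_0$ is its meridian.

Identify $N_0$ with $P$, preserving orientations, so that the framed curve $g$ becomes $\partial D$.
Consider a thin collar $N_0\times[-1,0]$ on the negative side of $P=N_0\times\{0\}$.
By Lemma~\ref{zeeman}, $N$ embeds in this collar so that it agrees with $N_0\times\{-1/2\}$ outside $U\times[-1,0]$.

Since $g$ misses $U$, the disk $(g\times[-1/2,0])\cup D$ meets $N$ only in $g$.
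It lies on the positive side and has framing $-1$.
A neighborhood of the union of $N$ and this disk is $C$, and $\partial N$ is parallel to $T_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{Z2}.}
Let $\alpha=p\lambda+q\mu\in H_1(T)$ be nonzero.
If $p\ne0$, use the embedding of Lemma~\ref{emb1}.
By Lemma~\ref{base}, the value of $v_{T_0}$ on the image of $\alpha$ is $p\,v_{T_0}(\lambda)\ne0$.

If $q\neq0$, use the embedding of Lemma~\ref{emb2}.
It takes $\lambda$ to $\pm\mu$, so it takes $\mu$ to $\pm\lambda$ plus a multiple of $\mu$.
The value of $v_{T_0}$ on the image of $\alpha$ is then $\pm q\,v_{T_0}(\lambda)\ne0$.

In either case, Lemmas~\ref{twistlog} and \ref{vlem}(1) show that the powers of $f_\alpha$ give infinitely many diffeomorphism types.
So $f_\alpha$ does not extend over $C$.
With Lemma~\ref{contr}, this shows that $(C,H_1(T))$ is a $\Z^2$-cork.

Finally, suppose that $T$ had a compressing disk in $\partial C$ with boundary $\alpha$.
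Then $f_\alpha$ would be isotopic to a rotation about a 2-sphere, and $f_\alpha^2$ would be isotopic to the identity.
This contradicts the preceding paragraph.\qed

\section{Tori in the boundary of an acyclic manifold}
\subsection{Ambient surgery after blow-ups.}
In this section $N\subset X$ denotes a compact 3-manifold with $\partial N=L$ and connected complement.
We write $\gamma^\pm$ for the two push-offs of a loop $\gamma\subset\operatorname{int}N$.

\begin{lem}
\label{exchange}
Suppose that $\gamma$ is a knot and that $\gamma^+$ is null-homotopic in $X-N$.
After finitely many blow-ups in $X-N$, the knot $\gamma$ bounds a disk $D$ on the positive side of $N$ such that
$$\pi_1(X-(N\cup D))\cong\pi_1(X-N).$$
The result $N'$ of ambient surgery along $D$ has connected complement, and
$$\pi_1(X-N')\cong\pi_1(X-N)/\langle\!\langle\gamma^-\rangle\!\rangle.$$
The same holds with the two sides interchanged.
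\end{lem}

\begin{proof}
Take an immersed disk with transverse double points.
If the orientations of the sheets are ignored, every double point looks like a pair of complex lines in an oriented chart.
So a blow-up removes it, whatever its sign.
Blow up all the double points and one further point of the disk.
The last exceptional sphere meets $D$ once, so the meridian of $D$ is null-homotopic in the complement.
This gives the first isomorphism.

The complement of $N'$ is obtained from the complement of $N\cup D$ by attaching a collar and a 2-handle along $\gamma^-$.
This gives the second.
\end{proof}

We have no control over the framing of $D$.
The next two lemmas work for all framings.
The first adapts the exchange of handles used by Browder and Levine \cite{BL}.

\begin{lem}
\label{simply}
Assume (a) of Theorem~\ref{char}.
After blow-ups, the components $T_i$ of $L$ bound disjoint connected 3-manifolds $N_i$ whose union has simply connected complement.
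\end{lem}

\begin{proof}
The meridians are independent in $H_1(X-L)$, so each $T_i$ is null-homologous and has trivial normal bundle.
The image of $\pi_1(\partial\nu T_i)$ in the free group centralizes the basis element $m_i$, so it is generated by $m_i$.
Hence the exterior of $L$ has a map to a wedge of $n$ circles that restricts on $\partial\nu T_i$ to a projection $T_i\times S^1\to S^1$ onto the $i$-th circle.
Take the preimage of a regular value in each circle and discard closed components.
This gives disjoint connected $N_i$ with $\partial N_i=T_i$.

Put $N=\bigcup N_i$.
The meridian $m_i$ joins the two sides of $N_i$, so $X-N$ is connected.
Let $G=\pi_1(X-N)$.
Recording crossings with $N$ defines a surjection from $\pi_1(X-L)$ onto a free group of rank $n$, which kills $G$.
Since finitely generated free groups are Hopfian, this surjection is an isomorphism.
Thus $G\to\pi_1(X-L)$ is trivial.

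Starting from the trivial subgroup of $G$, consider the following move on normal subgroups.
If one push-off of a loop in $N$ lies in the subgroup, adjoin the other push-off and take the normal closure.
The subgroups reached by finitely many moves form a directed family.
Let $R$ be their union.
Then $\gamma^+\in R$ if and only if $\gamma^-\in R$.

The two maps $\pi_1(N_i)\to G/R$ therefore have the same kernel, and they define an isomorphism between their images.
By van Kampen's theorem, $\pi_1(X-L)$ maps to the corresponding multiple HNN extension of $G/R$.
The group $G/R$ embeds in this extension, while $G$ dies in $\pi_1(X-L)$.
Hence $R=G$.

Since $G$ is finitely generated, it is reached by finitely many moves.
Represent the loops in these moves by disjoint knots in $N$, and apply Lemma~\ref{exchange} to them in order.
Each surgery divides the group of the complement by the element adjoined in the corresponding move.
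At the end the group is trivial.
\end{proof}

\begin{lem}
\label{homology}
Let $M$ be a compact connected 3-manifold whose boundary is a torus, and suppose that $A=H_1(M,\partial M)\ne0$.
There is a knot $\gamma\subset M$ such that, for every integer surgery $M'$ along $\gamma$, the group $H_1(M',\partial M')$ is a proper quotient of $A$.
\end{lem}

\begin{proof}
Since $b_1(M)\ge1$, there is a surjection $\varphi:H_1(M)\to\Z$.
The set $\varphi^{-1}(1)$ generates $H_1(M)$, and $H_1(M)\to A$ is onto.
So we can choose a knot $\gamma$ with $\varphi(\gamma)=1$ whose class in $A$ is nonzero.

In the exact sequence
$$H_2(M,\partial M)\to\Z\to H_1(M-\gamma,\partial M)\to A\to0$$
the first map is intersection with $\gamma$.
It is onto, because the dual of $\varphi$ maps to $1$.
Thus the meridian of $\gamma$ vanishes in $H_1(M-\gamma,\partial M)\cong A$.
Every integer surgery therefore gives $A/\langle[\gamma]\rangle$.
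\end{proof}

\subsection{Proof of Theorem~\ref{char}.}
Assume (a), and take the $N_i$ from Lemma~\ref{simply}.
By Lemma~\ref{exchange}, after blow-ups we can do ambient surgery on any knot in any $N_i$, with some framing, and the complement stays simply connected.
Apply Lemma~\ref{homology} repeatedly.
A finitely generated abelian group has no infinite chain of proper quotients, so we reach $H_1(N_i,\partial N_i)=0$ for all $i$.
By duality $H^2(N_i)=0$.
Since $\chi(N_i)=0$, each $N_i$ has the homology of a circle.

Choose a knot $g_i\subset N_i$ generating $H_1(N_i)$.
As in Lemma~\ref{exchange}, after further blow-ups the $g_i$ bound disjoint disks whose removal leaves the complement simply connected.
Let $C_i$ be the union of $N_i\times I$ and the 2-handle along $g_i$.
It is acyclic and contains $T_i$ in its boundary.
Join the $C_i$ by $n-1$ embedded 1-handles attached away from $L$.
This does not change the group of the complement, and we obtain (b).

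Conversely, assume (b).
The boundary $Y=\partial C$ is a homology sphere.
So $L$ divides it into $n+1$ pieces $Y_0,\dots,Y_n$, whose dual graph is a tree.
The groups $\pi_1(Y_j)$ normally generate $\pi_1(Y)$.
Moreover $\pi_1(Y)$ normally generates $\pi_1(C)$, since $X'$ and $X'-C$ are simply connected.

The space $X'-L$ is obtained by gluing $C$ to its simply connected complement along the $Y_j$.
By van Kampen's theorem, its group is that of a graph with two vertices joined by edges $e_0,\dots,e_n$.
A meridian of the torus between $Y_i$ and $Y_j$ is the loop $e_ie_j^{-1}$.
These pairs $(i,j)$ form a tree, so the $n$ loops form a free basis.
Blow-ups do not change the group of the complement, so (a) holds.

The last assertion is Lemma~\ref{twistlog}.\qed

\begin{rmk}
{\rm If each $\pi_1(N_i)$ in this proof is normally generated by one element, we may take that element as $g_i$, and then $C$ is contractible.
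This is the situation for Gompf's corks and in Theorem~\ref{Z2}.}
\end{rmk}

\section{An effective embedding}
\subsection{A building block.}
Let $O\cup w$ be the Whitehead link, and put
$$W=(E(2)-\nu(\text{fiber}))\cup(S^1\times E_{O\cup w}),$$
glued along $S^1\times\partial\nu(O)$ as in knot surgery on $O$.
Denote by $s',\mu_w,\lambda_w$ the basis of $H_1(\partial W)$ given by the $S^1$ factor and the meridian and longitude of $w$.
The fiber exterior is simply connected and $\operatorname{lk}(O,w)=0$.
Hence $\pi_1(W)=\Z$ is generated by $\mu_w$, and $s'$ and $\lambda_w$ are trivial in it.

The knot $w$ bounds a surface missing $O$, so the torus $s'\times\lambda_w$ is null-homologous in $W$.
The knot $O$ bounds a surface missing $w$.
Capped with a section, it is a closed surface meeting the fiber class $t$ once.

The Whitehead link has Alexander polynomial $(x^{1/2}-x^{-1/2})(y^{1/2}-y^{-1/2})$.
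So the two pieces of $W$ together contribute
\begin{equation}
\label{Wfactor}
(t-t^{-1})^2(r-r^{-1}),\qquad r=[s'\times\mu_w],
\end{equation}
to the product in Fact~\ref{product}.

\subsection{The torus.}
Let ${\mathcal L}=K_1\cup K_2$ be an oriented Hopf link, with an oriented band joining its components whose band sum is a trefoil.
Let $\eta$ bound a disk that contains the core of the band and meets each $K_i$ once.
Orient $\eta$ so that $\epsilon_i=\operatorname{lk}(\eta,K_i)$ satisfies $\epsilon_1=1$ and $\epsilon_2=-1$.
A full twist along $\eta$ changes ${\mathcal L}$ to a link ${\mathcal L}'$.
The skein relation gives
\begin{equation}
\label{conway}
\nabla_{\mathcal L}=\pm z,\qquad \nabla_{{\mathcal L}'}=\nabla_{\mathcal L}\pm z(1+z^2).
\end{equation}

Let $s$ be the circle factor of $S^1\times E_{\mathcal L}$, and let $\mu_i,\lambda_i$ be the meridian and longitude of $K_i$.
Attach a copy $W_i$ of $W$ to each boundary component by the orientation-reversing map
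$$\mu_w\mapsto\lambda_i,\qquad s'\mapsto\mu_i,\qquad\lambda_w\mapsto\pm(s-3\epsilon_i\lambda_i).$$
Put
$$X=W_1\cup(S^1\times E_{\mathcal L})\cup W_2,\qquad T=S^1\times\eta.$$
Let $V$ be the exterior of $T$, and let $m,\ell$ be the meridian and longitude of $\eta$.

Attaching $W_i$ kills $\mu_i$ and $s-3\epsilon_i\lambda_i$.
Once $\mu_1$ and $\mu_2$ are killed, the link group becomes $\langle m\rangle$, with $\lambda_i=m^{\epsilon_i}$.
Hence
$$\pi_1(V)=\langle s,m\mid[s,m]=1,\ s=m^3\rangle=\langle m\rangle\cong\Z.$$
Thus $T$ is null-homologous and every $X[T,\alpha]$ is simply connected.
These manifolds have the same intersection form, so they are homeomorphic \cite{F}.
We have $\chi(X)=48$ and $\sigma(X)=-32$, so $b^+(X)=7$.

Let $\xi\in H_1(T)$ be the class of the circle factor, and write $\ell$ also for the class of $\eta$.
Their null-homologous lifts are
\begin{equation}
\label{lifts}
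\bar\xi=s-3m,\qquad\bar\ell=\ell.
\end{equation}

\begin{lem}
\label{classes}
The classes $u_i=[S^1\times\mu_i]$ are equal in $H=H_2(V)/\operatorname{im}H_2(\partial V)$ and have infinite order.
The filling $V_s$ contains a sphere of square zero whose class has infinite order.
\end{lem}

\begin{proof}
The difference $u_1-u_2=[S^1\times\ell]$ comes from $\partial V$.

Since $\epsilon_1+\epsilon_2=0$, the link ${\mathcal L}$ has a Seifert surface $\Sigma$ missing $\eta$.
Its boundary curves are $\lambda_i$ plus multiples of $\mu_i$.
In $W_i$, three times such a curve is homologous to $\epsilon_is$.
The two copies of $s$ cobound an annulus $S^1\times\text{arc}$.
So $3\Sigma$ can be completed, using this annulus and chains in the $W_i$, to a cycle $\hat\Sigma$ in $V$.
It satisfies $\hat\Sigma\cdot u_1=\pm3$.

Now take an arc $\delta\subset E_{{\mathcal L}\cup\eta}$ with both ends on $\partial\nu(\eta)$ that goes once around $K_1$.
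In $V_s$ the annulus $S^1\times\delta$ is capped by two disks to form a sphere.
A parallel arc gives a disjoint parallel sphere, so its square is zero.
Its intersection number with $\hat\Sigma$ is $\pm3$.
\end{proof}

\subsection{Proof of Theorem~\ref{eff}.}
Let $t_i,r_i$ be the classes $t,r$ of $W_i$, and put $u=u_1=u_2$ and $z=u-u^{-1}$.
The torus $s'\times\lambda_w$ is null-homologous in $W_i$, which gives $u=\pm3r_i$.
Hence $t_i$ and $r_i$ have infinite order, and $r_1=\pm r_2$.

Fact~\ref{product} therefore applies to $X$.
It also applies to $X[T,\ell]$, which is built in the same way from ${\mathcal L}'$.
Fix $k\ge0$, work in $X\#k\cpb$, and put
$$\Theta=\prod_{i=1}^2(t_i-t_i^{-1})^2(r_i-r_i^{-1})\prod_{j=1}^k(e_j+e_j^{-1})\ne0.$$
For a two-component link, $\Delta(u^2,u^2)=\pm\nabla(z)/z$.
By (\ref{Wfactor}) and (\ref{conway}), for a suitable homology orientation,
$$SW_{X\#k\cpb}=\Theta,\qquad v_T(\ell)=(b\pm z^2)\,\Theta$$
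for some integer $b$.
When $k=0$ all basic classes are divisible by two.
So $X$ is spin, and it is homeomorphic to $E(4)$ \cite{F}.

By Lemma~\ref{classes} and Fact~\ref{sphere}, the filling along $s$ has vanishing invariants.
Then (\ref{lifts}) and Fact~\ref{mms} give $v_T(\xi)=-3\Theta$.
Therefore
\begin{equation}
\label{answer}
SW_{X[T,p\xi+q\ell]\#k\cpb}=\Theta\cdot P_{p,q},\qquad P_{p,q}=1-3p+q(b\pm z^2).
\end{equation}
Note that $P_{p,q}$ is never zero.

Suppose that the manifolds for $(p,q)$ and $(p',q')$ are diffeomorphic.
Their signature is nonzero, so the diffeomorphism preserves orientation.
Thus an automorphism of the second homology lattice carries $\Theta P_{p,q}$ to $\pm\Theta P_{p',q'}$.

Every factor in (\ref{answer}) is supported on a line in this lattice.
For each line, multiply together the nonconstant irreducible factors supported on its translates.
Regard the result as a one-variable Laurent polynomial, up to units and inversion of the variable.
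By unique factorization, the multiset of these polynomials and the integer content are preserved by the automorphism.

Only the entry for the line through $u$ depends on $(p,q)$.
Cancel the other entries, and then cancel the factor of $\Theta$ on that line, which is symmetric up to sign.
Since the polynomials $P_{p,q}$ are also symmetric, we obtain $P_{p,q}=\varepsilon P_{p',q'}$ with $\varepsilon=\pm1$.
Comparing coefficients gives
$$q=\varepsilon q',\qquad 1-3p=\varepsilon(1-3p').$$
Reducing the second equation modulo $3$ gives $\varepsilon=1$.
Hence $(p,q)=(p',q')$.

Finally $\pi_1(X-T)\cong\Z$, so Theorem~\ref{char} gives an acyclic $C\subset X\#k\cpb$, for some $k$, with $T\subset\partial C$.
By what we have just shown, this embedding is $H_1(T)$-effective.\qed

\subsection{Proof of Corollary~\ref{rigid}.}
Let a diffeomorphism of $(X,T)$ act on $H_1(T)$ by $A$.
It preserves the orientation of $X$, so it multiplies $m$ by $\det A$.
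It also preserves null-homologous lifts.
Hence $X[T,\alpha]\cong X[T,(\det A)A\alpha]$ for every $\alpha$.
Theorem~\ref{eff} gives $(\det A)A=I$.
Taking determinants gives $\det A=1$, so $A=I$.\qed

\end{document}
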